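\documentclass[11pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A short proof of the relations among higher Whitehead maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the relations among higher Whitehead maps which Grbi\'c, Simmons and Staniforth associate to partitions of a finite set. A naturality argument reduces the relations to the case of maps from $2$-spheres. There they follow from the relative Hurewicz theorem and the equation $\partial\partial=0$ for the top cell of a product of discs. The same argument removes the suspension hypothesis whenever the partition has at least four blocks.
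\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we give a short proof of the main theorem of Grbi\'c, Simmons and Staniforth~\cite{GSS}, a family of relations among higher Whitehead maps which includes the identities of Jacobi and Hardie.

The oldest member of the family says that classes $f_a\in\pi_{d_a}(Y)$ with $d_a\geqslant 2$ satisfy
\begin{equation}\label{eq:Jacobi}
(-1)^{d_1d_3}[[f_1,f_2],f_3]+(-1)^{d_1d_2}[[f_2,f_3],f_1]+(-1)^{d_2d_3}[[f_3,f_1],f_2]=0.
\end{equation}
Its early proofs include those of Nakaoka and Toda~\cite{NT}, G.~W.~Whitehead~\cite{Wh}, and Uehara and Massey~\cite{UM}. Arkowitz~\cite{Ar} extended it from spheres to suspensions. Hardie~\cite{Ha61,Ha64} found an analogue for $m$ spherical classes, in which the inner bracket is a higher Whitehead product of $m-1$ of them.

The relations of~\cite{GSS} allow the outer bracket to be of higher order too. Let $\Pi=\{P_1,\dots,P_k\}$ be a partition of $[m]=\{1,\dots,m\}$ into $k\geqslant 3$ blocks, and let $Q_i=[m]\setminus P_i$. Given maps $f_a\colon\Sigma X_a\longrightarrow Y_a$, write $f_S$ for the list of those indexed by $S\subseteq[m]$. The result, stated below as Theorem~\ref{thm:main}, is that if the $X_a$ are suspensions, then
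\begin{equation}\label{eq:intro}
\sum_{i=1}^k h_w^{\cK_\Pi}\bigl(h_w(f_{Q_i}),f_{P_i}\bigr)\circ\sigma_i=0
\end{equation}
in $[\Sigma^{m-2}X_1\wedge\cdots\wedge X_m,(\underline Y,\underline\ast)^{\cK_\Pi}]$. Here $h_w$ is the higher Whitehead map, $\cK_\Pi$ is a simplicial complex determined by $\Pi$, and $\sigma_i$ permutes the coordinates.

The proof in~\cite[Section~7]{GSS} develops the method of Nakaoka--Toda and Hardie. It introduces relative higher Whitehead maps, proves an addition lemma for relative homotopy classes, and places the domains of $k$ relative maps inside a join so that they do not overlap. The last step needs explicit subdivisions and deformations of the cones $CX_a$, selected by a $k\times k$ matrix which depends on the parity of $k$.

We know of no other proof for a general partition. For the partition into singletons, Kishimoto, Matsushita and Yoshise~\cite{KMY} deduce the relation from a relation among simplicial chains; see also~\cite{IKshifted}. Their argument rests on the decomposition theorems of Iriye and Kishimoto~\cite{IKfat,IKwh}, and in their identities only the innermost bracket is of higher order.

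Our proof takes place in the space $Z=(\underline{CX},\underline X)^{\cK_\Pi}$, through which all the summands of~\eqref{eq:intro} factor. Writing $X_a=S^1\wedge A_a$ and treating the points of $A_1\times\cdots\times A_m$ as parameters, we reduce to the case $X_a=S^1$. Then $Z$ is obtained from a $2m$-disc by deleting $2k+1$ open cells, and it follows that $\pi_{2m-2}(Z)$ is detected by homology together with $k$ coordinate projections. The projections kill every summand, and in homology the sum is $\partial\partial$ of the top cell. Beyond elementary facts about $CW$-complexes, we use only the relative Hurewicz theorem.

Several ingredients have precedents. Abramyan~\cite{Ab} and Abramyan and Panov~\cite{AP} lift iterated higher Whitehead products to moment-angle complexes and compute their Hurewicz images by cellular chains. Our formula~\eqref{eq:hur} is an instance of that computation, with its sign worked out. The equation $\partial\partial=0$, for a simplex, is the source of Hardie's identity in~\cite{KMY}. The use of a product of spaces as a parameter space is familiar from~\cite{IKfat}, and passing from a product to a smash product after suspension is classical~\cite{Wh,Ar}. What we add is the reduction to circles and the detection statement, Lemmas~\ref{lm:reduce} and~\ref{lm:detect}, which turn the homology computation into a proof for arbitrary suspensions.

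The proof also shows where the suspension hypothesis is needed. In Theorem~\ref{thm:extension} we drop it entirely for $k\geqslant4$, and for $k=3$ we retain it only for blocks with one element.

\section{The higher Whitehead map}

Spaces are pointed $CW$-complexes, products are compactly generated, and maps and homotopies are pointed. The interval $I=[0,1]$ has basepoint $0$. The cone $CX=I\wedge X$ contains $X$ at level $1$, and $\Sigma X=CX/X=S^1\wedge X$. We do not distinguish between a map $\Sigma X\longrightarrow Y$ and the corresponding map of pairs $(CX,X)\longrightarrow(Y,\ast)$.

\begin{definition}
The \emph{polyhedral product} of pairs $(X_1,A_1),\dots,(X_m,A_m)$ over a simplicial complex $\cK$ on $[m]$ is
\[
(\underline X,\underline A)^{\cK}=\bigl\{x\in X_1\times\cdots\times X_m \bigm| \{a\mid x_a\notin A_a\}\in\cK\bigr\}.
\]
\end{definition}

Over the boundary of a simplex, the pairs $(CX_a,X_a)$ give the \emph{join} $X_1\ast\cdots\ast X_m$, whose points have $x_a\in X_a$ for some $a$. The pairs $(Y_a,\ast)$ give the \emph{fat wedge} $FW(Y_1,\dots,Y_m)$, whose points have some coordinate equal to the basepoint.

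\begin{definition}[{\cite[Definition~2.2]{GSS}}]
For $m\geqslant2$, the \emph{higher Whitehead map} of the maps $f_a\colon(CX_a,X_a)\longrightarrow(Y_a,\ast)$ is the restriction
\[
h_w(f_1,\dots,f_m)\colon X_1\ast\cdots\ast X_m\longrightarrow FW(Y_1,\dots,Y_m)
\]
of $f_1\times\cdots\times f_m$.
\end{definition}

The join is identified with a suspension in the usual way, see~\cite{Po}. The smash power $I^{\wedge m}$ is an oriented $m$-disc, and we identify its oriented boundary with $S^{m-1}$. The quotient map
\[
CX_1\times\cdots\times CX_m\longrightarrow I^{\wedge m}\wedge X_1\wedge\cdots\wedge X_m,
\]
which moves the cone coordinates to the front, restricts to a natural map
\begin{equation}\label{eq:e}
e\colon X_1\ast\cdots\ast X_m\longrightarrow\Sigma^{m-1}X_1\wedge\cdots\wedge X_m.
\end{equation}
This is a homotopy equivalence, since it collapses the contractible subcomplex $FW(CX_1,\dots,CX_m)$. Composing with a homotopy inverse $e^{-1}$, we regard a higher Whitehead map as defined on a suspension. In particular, it can be an argument of another higher Whitehead map.

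\section{Relations}

Fix a partition $\Pi=\{P_1,\dots,P_k\}$ of $[m]$ into $k\geqslant3$ non-empty blocks. Set $Q_i=[m]\setminus P_i$, $p_i=|P_i|$ and $q_i=|Q_i|\geqslant2$. Subsets of $[m]$ are listed in increasing order.

\begin{definition}[{\cite[Definition~5.1]{GSS}}]
The \emph{identity complex}
\[
\cK_\Pi=\sk^{k-3}\Delta^{k-1}(\partial\Delta[P_1],\dots,\partial\Delta[P_k])
\]
consists of the subsets of $[m]$ which contain at most $k-2$ of the blocks.
\end{definition}

Writing $X^{\wedge S}=\bigwedge_{a\in S}X_a$, define
\[
W=\Sigma^{m-2}X^{\wedge[m]},\qquad V_i=\Sigma^{q_i-2}X^{\wedge Q_i},\qquad W_i=\Sigma^{p_i}V_i\wedge X^{\wedge P_i}.
\]
By~\eqref{eq:e}, the map $h_w(f_{Q_i})$ is defined on $\Sigma V_i$, and the nested map $h_w(h_w(f_{Q_i}),f_{P_i})$ is defined on $W_i$. The codomain of the nested map is a subspace of $(\underline Y,\underline\ast)^{\cK_\Pi}$, and a superscript $\cK_\Pi$ indicates composition with this inclusion.

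Let $\tau_i$ be the permutation of $[m]$ which lists $Q_i$ and then $P_i$. It acts on a join by moving the cone coordinates along with the spaces $X_a$, so it has degree $\sgn\tau_i$ on the suspension coordinates in~\eqref{eq:e}. Accordingly, the induced map $\sigma_i\colon W\longrightarrow W_i$ is the smash product of
\begin{equation}\label{eq:sigma}
S^{m-2}\xrightarrow{\ \sgn\tau_i\ }S^{m-2}=S^{q_i-2}\wedge S^{p_i}\xrightarrow{\ \text{swap}\ }S^{p_i}\wedge S^{q_i-2}
\end{equation}
with the permutation $X^{\wedge[m]}\longrightarrow X^{\wedge Q_i}\wedge X^{\wedge P_i}$. The action on suspension coordinates is left implicit in~\cite{GSS}. Example~\ref{ex:signs} shows that, up to a common sign, these are the only signs with which the following theorem can hold.

\begin{theorem}[{\cite[Theorem~5.6]{GSS}}]\label{thm:main}
Suppose that $X_1,\dots,X_m$ are suspensions. Then any maps $f_a\colon\Sigma X_a\longrightarrow Y_a$ satisfy
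\begin{equation}\label{eq:main}
\sum_{i=1}^k h_w^{\cK_\Pi}\bigl(h_w(f_{Q_i}),f_{P_i}\bigr)\circ\sigma_i=0
\end{equation}
in $\bigl[\Sigma^{m-2}X_1\wedge\cdots\wedge X_m,(\underline Y,\underline\ast)^{\cK_\Pi}\bigr]$.
\end{theorem}

\section{Proof of main theorem}

We first lift the summands of~\eqref{eq:main} to classes $w_i$ which do not involve the maps $f_a$. We then deduce Theorem~\ref{thm:main} from three lemmas, whose proofs occupy the rest of the section.

\subsection{Lifting the summands}

For non-empty $S\subseteq[m]$, let $D_S=\prod_{a\in S}CX_a$, and let $J_S\subseteq D_S$ be the join of the $X_a$ with $a\in S$. Group the coordinates of $D=D_{[m]}$ by blocks, so that
\[
D=D_{P_1}\times\cdots\times D_{P_k}=D_{Q_i}\times D_{P_i}.
\]
In these coordinates,
\[
Z=(\underline{CX},\underline X)^{\cK_\Pi}=\{(z_1,\dots,z_k)\in D\mid z_l\in J_{P_l}\text{ for at least two indices }l\}.
\]
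Forgetting $z_j$ defines a projection $r_j\colon Z\longrightarrow J_{Q_j}$. Since $k\geqslant3$, the space $Z$ contains
\[
T_i=(J_{Q_i}\times J_{P_i})\cup(\ast\times D_{P_i}).
\]

Let $g_i\colon(CV_i,V_i)\longrightarrow(J_{Q_i},\ast)$ be a homotopy inverse of $e\colon J_{Q_i}\longrightarrow\Sigma V_i$. The join of $V_i$ and the $X_a$ with $a\in P_i$ is
\[
E_i=(CV_i\times J_{P_i})\cup(V_i\times D_{P_i}).
\]
Define $w_i\in[W,Z]$ as the composite
\begin{equation}\label{eq:w}
w_i\colon W\xrightarrow{\ \sigma_i\ }W_i\xrightarrow{\ e^{-1}\ }E_i\xrightarrow{\ g_i\times1\ }T_i\subseteq Z.
\end{equation}
The product $f_1\times\cdots\times f_m$ restricts to a map $f\colon Z\longrightarrow(\underline Y,\underline\ast)^{\cK_\Pi}$, and by definition the $i$th summand of~\eqref{eq:main} is $f\circ w_i$. It is therefore enough to prove that
\begin{equation}\label{eq:lifted}
w_1+\cdots+w_k=0\quad\text{in }[W,Z].
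\end{equation}

\begin{lemma}\label{lm:project}
The restriction of $r_j$ to $T_i$ is null-homotopic for $i\ne j$, and $r_j\circ w_i=0$ for all $i$ and $j$.
\end{lemma}

\begin{proof}
Let $i\ne j$. The space $(D_{Q_i}\times J_{P_i})\cup(\ast\times D_{P_i})$ contains $T_i$, and is contractible because it deformation retracts to $\ast\times D_{P_i}$. Forgetting $z_j$ maps it into $J_{Q_j}$, since $z_i\in J_{P_i}$ on the first piece and $z_l=\ast$ for $l\ne i,j$ on the second. This proves both claims for $i\neq j$. Finally, $r_i\circ(g_i\times1)$ factors through the cone $CV_i$.
\end{proof}

The three lemmas are as follows.

\begin{lemma}\label{lm:reduce}
If~\eqref{eq:lifted} holds for $X_1,\dots,X_m$, then it holds for $X_1\wedge A_1,\dots,X_m\wedge A_m$, for any spaces $A_1,\dots,A_m$.
\end{lemma}

\begin{lemma}\label{lm:detect}
Let each $X_a$ be a sphere. Set $n=\dim D$ and $n_i=\dim D_{Q_i}$, and suppose that
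\begin{equation}\label{eq:range}
n_i+n_j-n=\dim D_{Q_i\cap Q_j}\geqslant2\quad\text{for all }i\ne j.
\end{equation}
If $u\in\pi_{n-2}(Z)$ has zero Hurewicz image and $r_j\circ u=0$ for all $j$, then $u=0$.
\end{lemma}

\begin{lemma}\label{lm:homology}
If each $X_a$ is $S^1$, then $w_1+\cdots+w_k\in\pi_{2m-2}(Z)$ has zero Hurewicz image.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $X_a=S^1\wedge A_a$ for some $A_a$, Lemma~\ref{lm:reduce} reduces~\eqref{eq:lifted} to the case that each $X_a$ is $S^1$. Then~\eqref{eq:range} holds, because $Q_i\cap Q_j$ is non-empty and each $CX_a$ is a $2$-disc. By Lemmas~\ref{lm:project} and~\ref{lm:homology}, the class $w_1+\cdots+w_k$ satisfies the hypotheses of Lemma~\ref{lm:detect}, so it is zero.
\end{proof}

\subsection{Proof of Lemma~\ref{lm:reduce}}

We mark with a prime the spaces and maps built from $X'_a=X_a\wedge A_a$. A point $\alpha$ of $A=A_1\times\cdots\times A_m$ gives maps $X_a\longrightarrow X'_a$, $x\mapsto x\wedge\alpha_a$. For each space $F$ constructed above, these induce a map $\alpha_*\colon F\longrightarrow F'$. As $\alpha$ varies, we obtain a continuous map
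\[
\mu_F\colon F\wedge A_+\longrightarrow F',
\]
where $A_+$ is $A$ with a disjoint basepoint. Call $u\colon F\longrightarrow G$ and $u'\colon F'\longrightarrow G'$ \emph{compatible} if $u'\circ\mu_F\simeq\mu_G\circ(u\wedge1)$. Equivalently, there is a homotopy from $u'\alpha_*$ to $\alpha_*u$ which depends continuously on $\alpha$. Compatibility passes to composites and to homotopy inverses.

The maps $\sigma_i$ and $e$ commute strictly with $\alpha_*$. Hence $\sigma_i$, $e^{-1}$ and $g_i$ are compatible with their primed versions. In particular, there is a continuous family of homotopies
\[
H_{s,\alpha}\colon(CV_i,V_i)\longrightarrow(J'_{Q_i},\ast),\qquad H_{0,\alpha}=g'_i\alpha_*,\quad H_{1,\alpha}=\alpha_*g_i.
\]
The maps $H_{s,\alpha}\times\alpha_*$ send $E_i$ into $T'_i$, and so show that $g_i\times1$ and $g'_i\times1$ are compatible. By~\eqref{eq:w}, so are $w_i$ and $w'_i$. Sums are formed in the first suspension coordinate of $W$ and $W'$, which $\mu_W$ leaves unchanged. Therefore
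\[
\Bigl(\sum_i w'_i\Bigr)\circ\mu_W=\mu_Z\circ\Bigl(\Bigl(\sum_i w_i\Bigr)\wedge1\Bigr)=0.
\]

It remains to see that $\mu_W$ has a right homotopy inverse. Up to the order of the factors, it is the map
\[
W\wedge(A_1)_+\wedge\cdots\wedge(A_m)_+\longrightarrow W\wedge A_1\wedge\cdots\wedge A_m
\]
induced by the maps $(A_a)_+\longrightarrow A_a$ which are the identity on $A_a$. Each map $\Sigma((A_a)_+)\longrightarrow\Sigma A_a$ has a right homotopy inverse, because the homotopy equivalence from the unreduced suspension of $A_a$ to $\Sigma A_a$ factors through it. As $W$ is a suspension, we can apply these inverses one factor at a time. Hence $\sum_iw'_i=0$.\qed

\subsection{Proof of Lemma~\ref{lm:detect}}\label{sec:cells}

Each $D_{P_l}$ is a disc with boundary sphere $J_{P_l}$. Give it three cells, namely the basepoint, the rest of the boundary, and the interior. Give $D$ the product cell structure. Then $Z$ is a subcomplex, and a cell lies outside $Z$ exactly when at least $k-1$ of its factors are interiors. These cells are the top cell, $k$ cells of dimension $n-1$, and the interiors of the $k$ discs $D_{Q_i}\times\ast$. Since $n_j\leqslant n-1$, condition~\eqref{eq:range} gives $n_i\geqslant3$. Thus $Z$ contains the $2$-skeleton of $D$ and is simply connected. So is the wedge of spheres
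\[
B=J_{Q_1}\vee\cdots\vee J_{Q_k}=S^{n_1-1}\vee\cdots\vee S^{n_k-1}.
\]

Let $\iota\colon B\longrightarrow Z$ be given by the inclusions $\iota_i\colon J_{Q_i}\times\ast\longrightarrow Z$. Its mapping cone is $Z\cup\bigcup_i(D_{Q_i}\times\ast)$. This contains the $(n-2)$-skeleton of the contractible complex $D$, so its reduced homology vanishes below degree $n-2$. Replace $\iota$ by the inclusion into its mapping cylinder. The relative Hurewicz theorem~\cite[Theorem~4.32]{Hat} says that if $B$ and $Z$ are simply connected and $H_*(Z,B)$ vanishes below degree $n-2$, then
\[
\pi_{n-2}(Z,B)\longrightarrow H_{n-2}(Z,B)
\]
is an isomorphism. Since $u$ has zero Hurewicz image, it therefore maps to zero in $\pi_{n-2}(Z,B)$, and so comes from $\pi_{n-2}(B)$.

By~\eqref{eq:range}, the product $\prod_iJ_{Q_i}$ is obtained from $B$ by attaching cells of dimension at least $\min_{i\ne j}(n_i+n_j-2)\geqslant n$. Hence $\pi_{n-2}(B)=\bigoplus_i\pi_{n-2}(J_{Q_i})$, and we can write $u=\sum_i\iota_i\circ u_i$ with $u_i\in\pi_{n-2}(J_{Q_i})$. Now $r_j\iota_j$ is the identity, while $r_j\iota_i$ is null-homotopic for $i\ne j$ by Lemma~\ref{lm:project}. Thus $u_j=r_j\circ u=0$ for every $j$, and $u=0$.\qed

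\subsection{Proof of Lemma~\ref{lm:homology}}\label{sec:homology}

Orient products and smash products by the order of their factors, and joins as boundaries. We use the cell structure of Section~\ref{sec:cells}, and write $[D_S]$ for the oriented top cell of $D_S$ when $S$ is a union of blocks. All these cells have even dimension, so the Leibniz rule reads
\[
\partial[D]=b_1+\cdots+b_k,\qquad\text{where }b_i=[D_{Q_i}]\times\partial[D_{P_i}].
\]

Fix $i$, and write $p=p_i$ and $q=q_i$. We follow the fundamental class of $W$ through~\eqref{eq:w}. Permuting the circles $X_a$ has degree $\sgn\tau_i$, so by~\eqref{eq:sigma} the map $\sigma_i$ has degree $(-1)^{pq}$. The equivalence $e\colon J_{Q_i}\longrightarrow\Sigma V_i$ comes from reordering $(t_1,x_1,\dots,t_q,x_q)$ as $(t_1,\dots,t_q,x_1,\dots,x_q)$, and so has degree $(-1)^{\binom q2}$. Likewise $e\colon E_i\longrightarrow W_i$ has degree $(-1)^{\binom p2}$, since $V_i=S^{2q-2}$ has even dimension. The product of these three degrees is $(-1)^{\binom m2}$, which does not depend on $i$.

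Give the disc $CV_i$ three cells as before. The fundamental cycle of $E_i$ is $\partial([CV_i]\times[D_{P_i}])$. The map $g_i\times1\colon(CV_i\times D_{P_i},E_i)\longrightarrow(D,Z)$ is cellular, and $g_i$ sends $[CV_i]$ to $(-1)^{\binom q2}\partial[D_{Q_i}]$. Hence the Hurewicz image of $(-1)^{\binom m2}w_i$ is represented by the cycle
\begin{equation}\label{eq:hur}
\partial\bigl(\partial[D_{Q_i}]\times[D_{P_i}]\bigr)=\partial\bigl(\partial[D]-b_i\bigr)=-\partial b_i
\end{equation}
in $C_{2m-2}(Z)\subseteq C_{2m-2}(D)$. The sum of these cycles is $-\partial\partial[D]=0$.\qed

\medskip

This completes the proof of Theorem~\ref{thm:main}. The last computation also shows that the signs in the theorem are forced.

\begin{example}\label{ex:signs}
Let each $X_a$ be $S^1$. By the list of cells in Section~\ref{sec:cells}, the abelian group $H_{2m-2}(Z)\cong H_{2m-1}(D,Z)$ has generators $b_1,\dots,b_k$ and the single relation $b_1+\cdots+b_k=0$. By~\eqref{eq:hur}, an integer combination of the $w_i$ can vanish only if all its coefficients are equal. Now let each $f_a\colon S^2\longrightarrow\mathbb CP^\infty$ be the standard inclusion. Then $f$ is the inclusion of the homotopy fibre of $(\mathbb CP^\infty,\ast)^{\cK_\Pi}\longrightarrow(\mathbb CP^\infty)^m$, see~\cite[Section~4.3]{BP}, so it is injective on $\pi_{2m-2}$. Every linear relation among the summands of~\eqref{eq:main} is then a multiple of~\eqref{eq:main}.
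\end{example}

\section{Relations without the suspension hypothesis}

The suspension hypothesis served to secure~\eqref{eq:range}, and to simplify the signs. For most partitions, \eqref{eq:range} already holds when each $X_a$ is $S^0$.

\begin{theorem}\label{thm:extension}
If $k\geqslant4$, then~\eqref{eq:main} holds for arbitrary spaces $X_1,\dots,X_m$. If $k=3$, then it holds provided that $X_a$ is a suspension whenever $\{a\}$ is a block of $\Pi$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lm:reduce}, it is enough to prove~\eqref{eq:lifted} with $X_a=S^1$ if $k=3$ and $\{a\}$ is a block, and with $X_a=S^0$ otherwise. Since $Q_i\cap Q_j$ is a union of $k-2$ blocks, \eqref{eq:range} holds. By Lemmas~\ref{lm:project} and~\ref{lm:detect}, we need only repeat the computation of Section~\ref{sec:homology} for spheres of arbitrary dimensions.

Let $\theta_S$ be the sign of moving the cone coordinates of $D_S$ to the front, let $\chi_i$ be the degree of the permutation $X^{\wedge[m]}\longrightarrow X^{\wedge Q_i}\wedge X^{\wedge P_i}$, and let $\ell_i=\dim X^{\wedge Q_i}$. The maps $\sigma_i$, $e\colon J_{Q_i}\longrightarrow\Sigma V_i$ and $e\colon E_i\longrightarrow W_i$ have degrees
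\[
(-1)^{p_iq_i}(\sgn\tau_i)\chi_i,\qquad\theta_{Q_i},\qquad(-1)^{p_i(q_i-2+\ell_i)}\theta_{P_i},
\]
whose product is
\[
\delta_i=\bigl((-1)^{p_i\ell_i}\theta_{Q_i}\theta_{P_i}\bigr)\cdot\bigl((\sgn\tau_i)\chi_i\bigr).
\]
The first factor is the sign of moving all cone coordinates of $D_{Q_i}\times D_{P_i}$ to the front. The second is the sign of restoring the natural order among the cone coordinates and among the $X_a$. Hence $c=\delta_i[D_{Q_i}]\times[D_{P_i}]$ is the top cell of $D$ oriented by $(t_1,\dots,t_m,x_1,\dots,x_m)$, independently of $i$.

Write $\partial c=b_1+\cdots+b_k$, where $b_i$ is the term of the Leibniz rule in which $\partial$ falls on $[D_{P_i}]$. As in~\eqref{eq:hur}, the Hurewicz image of $w_i$ is represented by
\[
\delta_i\,\partial\bigl(\partial[D_{Q_i}]\times[D_{P_i}]\bigr)=\partial(\partial c-b_i)=-\partial b_i,
\]
and these cycles sum to $-\partial\partial c=0$.
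\end{proof}

Since $c$ does not depend on $i$, the signs $\delta_i$ are, up to a common factor, the Koszul signs of the permutations $\tau_i$ for the dimensions of the spheres $\Sigma X_a$. These are the signs in the spherical form of the relation, \cite[Corollary~5.8]{GSS}.

For $k=3$ some hypothesis is necessary, because~\eqref{eq:Jacobi} has to be modified for elements of the fundamental group, see~\cite{Hi}.

\begin{example}
Let $m=k=3$, $X_1=S^0$ and $X_2=X_3=S^1$, and let the $f_a$ be identity maps. Denote by $t$, $x$ and $y$ the inclusions of the three spheres into $S^1\vee S^2\vee S^2$. The universal cover is homotopy equivalent to a wedge of $2$-spheres representing the classes $t^rx$ and $t^sy$ for $r,s\in\mathbb Z$, so the products $[t^rx,t^sy]$ are linearly independent in $\pi_3$. The first summand of~\eqref{eq:main} is $\pm([t^\varepsilon x,t^\varepsilon y]-[x,y])$, where $\varepsilon=\pm1$ depends on the convention for the action of $\pi_1$. The other two are combinations of products $[t^rx,t^sy]$ with $rs=0$. The sum is therefore non-zero.
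\end{example}

\end{document}
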